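\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ind}{ind}

\begin{document}
\title{Universal Zero-Cycles on Surfaces\\ of Geometric Genus Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A smooth complex projective variety $X$ has a \emph{universal $0$-cycle} if some family of $0$-cycles on $X$, parametrized by $\Alb(X)$, induces the identity of $\Alb(X)$. Voisin \cite{V1} showed that such a cycle need not exist. Answering a question of Colliot-Th\'el\`ene \cite{CT}, she then found a threefold without one whose group $\CH_0$ is representable \cite{V2}. For a surface, representability forces $p_g=0$, and the problem only arises if the surface is irregular and not ruled. In this case Voisin proved that a universal $0$-cycle exists if the Albanese fibration has index $1$. Alexandrou \cite{Al} proved that there is none on a very general bielliptic surface of type 2, where the index is $2$. This leaves open the bielliptic surfaces of types 4 and 6, and infinitely many families of properly elliptic surfaces.

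We solve the problem for the very general member of every one of these families. The least positive multiple of the identity which is induced by a family of $0$-cycles turns out to be exactly the index of the Albanese fibration, and we compute this number (Theorems \ref{thmF} and \ref{thmB}). Thus Voisin's sufficient condition is also necessary for very general surfaces. Every positive integer occurs, already over number fields, and there are examples with torsion free cohomology. Special members of a family can behave differently. We treat some of them in the last section, but we do not classify them all.

The proof uses two degenerations. Specialization to a reducible surface with the same Albanese curve is Alexandrou's method. The new obstruction comes from letting the surface degenerate together with its Albanese curve. For earlier uses of degenerating elliptic curves and abelian varieties against the integral Hodge conjecture see Benoist and Ottem \cite{BO} and Engel, de Gaay Fortman and Schreieder \cite{EGS}.

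\section{Irregular surfaces with $p_g=0$}

Let $S$ be a minimal complex surface with $p_g=0$ and $q>0$ which is not ruled. By \cite[Theorem VI.13]{B}
$$S=(B\times F)/G,$$
where $B$ and $F$ are smooth curves of positive genus and $G$ is a finite group acting faithfully on both curves and freely on the product. The curve $A=B/G$ is elliptic, $F/G\cong\PP^1$, and $\alpha:S\to A$ is the Albanese map. The group $\CH_0(S)$ is representable \cite{BKL}. At least one of the following holds.
\begin{itemize}
\item \emph{$F$ is elliptic.} We then denote by $T\subset G$ the subgroup acting on $F$ by translations.
\item \emph{$B$ is elliptic} and $G$ acts on it by translations. We then write $G\cong\ZZ/m\times\ZZ/n$ with $m\mid n$.
\end{itemize}
The surfaces for which both hold are the bielliptic ones. By the \emph{family} of $S$ we mean the irreducible family obtained by deforming the two $G$-covers $B\to A$ and $F\to\PP^1$, including the curve $A$. The \emph{index} $\ind(S)$ is the greatest common divisor of the degrees of the multisections of $\alpha$.

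We need to measure the obstruction on reducible surfaces as well. Let $k$ be an algebraically closed field of characteristic $0$, let $A$ be an elliptic curve over $k$ and let $\alpha:X\to A$ be a morphism from a projective scheme. A $1$-cycle $Z$ on $A\times X$ restricts to a $0$-cycle on $X_{k(A)}$. Applying $\alpha$ and summing, we get a point of
$$A(k(A))=A(k)\oplus\End(A).$$
Let $e(Z)$ be its second component. This is the endomorphism induced by the correspondence $(\mathrm{id}\times\alpha)_*Z$ on $A\times A$. The $e(Z)$ form a subgroup $I(X)\subset\End(A)$, and we define $u(X)\ge0$ by
$$I(X)\cap\ZZ=u(X)\ZZ .$$
The surface $S$ has a universal $0$-cycle if and only if $u(S)=1$. The group $I(X)$ does not change if we blow up a point of a smooth surface. Nor does it change if we pass to a larger algebraically closed field, since cycles can be spread out and specialized. If $X$ is the union of closed subschemes $X_i$, then
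\begin{equation}\label{sum}
I(X)=\sum I(X_i).
\end{equation}

The following is a form of the obstruction in \cite[Theorem 3.1]{Al}.

\begin{lemma}\label{spec}
Let $R$ be a complete discrete valuation ring with residue field $k$ and fraction field $K$. Let $\mathcal A$ be an elliptic curve over $R$ and $\mathcal X\to\mathcal A$ a projective morphism. Then specialization of endomorphisms maps $I(\mathcal X_{\bar K})$ into $I(\mathcal X_k)$. In particular $u(\mathcal X_k)$ divides $u(\mathcal X_{\bar K})$.
\end{lemma}

\begin{proof}
After a finite extension, a given cycle $Z$ is defined over $K$, and $(\mathrm{id}\times\alpha)_*Z$ is linearly equivalent to the graph of $e(Z)$ plus a combination of fibres of the two projections. This relation specializes, and specialization of cycles commutes with proper push-forward \cite[Section 20.3]{F}.
\end{proof}

Up to an isomorphism of ground fields, a very general member $S$ of a family is the geometric generic member. Every other member $S'$, defined over any algebraically closed extension of $\CC$, is a specialization of the latter. Hence
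\begin{equation}\label{general}
u(S')\mid u(S).
\end{equation}
This will give the lower bounds for $u(S)$. The upper bounds hold for all members.

\begin{proposition}\label{upper}
Let $S=(B\times F)/G$ be as above.
\begin{enumerate}
\item[\rm(i)] $u(S)$ divides $\ind(S)$.
\item[\rm(ii)] If $F$ is elliptic, then $\ind(S)$ divides the exponent of $T$.
\item[\rm(iii)] If $B$ is elliptic, then $\ind(S)$ divides $\gcd(m,\,g(F)-1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) This is Voisin's observation \cite{V2}. Embed a multisection $C$ in $A\times S$ by means of $\alpha$ and the inclusion. Then $e(C)$ is multiplication by $\deg(C/A)$.

(ii) The group $G/T$ is cyclic and non-trivial. A lift $h\in G$ of a generator has a fixed point on $F$, which we take as origin. Then $G=T\rtimes\langle h\rangle$. If $N$ is the exponent of $T$, the class of $\mathcal O_F(N\cdot0)$ is $G$-invariant. The generic fibre of $\alpha$ is the twist of $F$ by the $G$-extension $\CC(B)/\CC(A)$. The obstruction to descending the class to this curve lies in the Brauer group of $\CC(A)$, which is zero by Tsen's theorem. So the generic fibre carries a divisor of degree $N$.

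(iii) A point $x\in F$ with stabilizer $G_x$ gives a multisection $B/G_x$ of degree $[G:G_x]$. The groups $G_x$ are cyclic, and they generate $G$ because $F/G\cong\PP^1$. Hence the least common multiple of their orders is $n$, and $\ind(S)$ divides $|G|/n=m$.

Since $p_g=0$, the lattice of divisors modulo numerical equivalence is unimodular. Therefore the class of a fibre of $\alpha$ is of the form $\ind(S)\,D$ with $D$ integral. As $D^2=0$, the number $K_S.D$ is even. Now $2g(F)-2=\ind(S)\,K_S.D$ shows that $\ind(S)$ divides $g(F)-1$.
\end{proof}

Our degenerations will be \emph{admissible $G$-covers} (see \cite[Chapter XVI]{ACG}). We use the following standard fact. Take a $G$-cover of a smooth pointed curve, unramified outside the marked points, and disjoint simple loops on the base whose contraction gives a stable pointed curve. Then there is a projective nodal curve with $G$-action over $\CC[[t]]$ whose generic fibre is a deformation of the given cover, and whose special fibre is obtained by contracting the components of the preimages of the loops. The stabilizer of a node is generated by a conjugate of the monodromy along the corresponding loop. If its order is $N$, then in suitable local coordinates with $\xi\eta=t^c$ it acts by
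\begin{equation}\label{node}
(\xi,\eta)\mapsto(\zeta\xi,\zeta^{-1}\eta),\qquad \zeta\in\mu_N .
\end{equation}

\section{Degeneration of the Albanese curve}

Let $\Omega$ be an algebraically closed field of characteristic $0$ which is complete for a non-archimedean absolute value with countable value group. Let $A$ be an elliptic curve over $\Omega$ with $|j(A)|>1$. By Tate's theorem \cite{T} there is $q\in\Omega^*$ with $|q|<1$ such that
$$A(L)=L^*/q^{\ZZ}$$
for all complete extensions $L$ of $\Omega$, compatibly with Galois actions. We denote the coordinate on $\mathbb G_m$ by $w$, and regard the annulus $U=\{|q|<|w|<1\}$ as an analytic open subset of $A$.

Let $B\to A$ be a $G$-cover, possibly ramified. We say that it is of \emph{Kummer type with group $\Gamma$} if the preimage of $U$ has a connected component $U'$, with cyclic stabilizer $\Gamma\subset G$, which carries an analytic function $\xi$ such that
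\begin{equation}\label{kummer}
\Gamma \text{ acts on $\xi$ by a character},\qquad |\xi|^{|\Gamma|}=|w| .
\end{equation}

\begin{proposition}\label{slope}
Let $B\to A$ be of Kummer type with group $\Gamma$. Let $\mathcal F$ be a projective scheme with $G$-action over the valuation ring of $\Omega$, with generic fibre $F$ and special fibre $\bar F$. Assume that $G$ acts freely on $B\times F$, and put $X=(B\times F)/G$. If every subgroup of $\Gamma$ which has a fixed point on $\bar F$ has index divisible by $d$, then $d$ divides $u(X)$.
\end{proposition}

\begin{proof}
Choose a positive real number $\rho\notin|\Omega^*|$. Let $L$ be the completion of $\Omega(z)$ for the absolute value $|\sum a_iz^i|=\max|a_i|\rho^i$. Since $|\Omega^*|$ is divisible, every non-zero polynomial has a single dominant term. Hence
\begin{equation}\label{values}
|L^*|=|\Omega^*|\times\rho^{\ZZ},
\end{equation}
and $L$ has the same residue field as $\Omega$. This field is algebraically closed, so it is also the residue field of $\bar L$.

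Let $L'$ be a finite extension of $L$, let $P\in X(L')$, and let $w_P\in L'^*$ represent $\alpha(P)$. We claim that
\begin{equation}\label{claim}
|w_P|=|y|^d\quad\text{for some } y\in L'^* .
\end{equation}
This does not depend on the representative, and it is clear if $|w_P|\in|\Omega^*|$. Otherwise we can arrange that $|q|<|w_P|<1$, so that $\alpha(P)$ lies in $U$. Since $G$ permutes the components over $U$ transitively, $P$ has a preimage $(b,f)\in(B\times F)(\bar L)$ with $b$ in $U'$. For every $\sigma\in\mathrm{Gal}(\bar L/L')$ there is a unique $h_\sigma\in G$ with
$$\sigma(b,f)=h_\sigma(b,f).$$
The Galois action commutes with $G$, so the $h_\sigma$ form a subgroup $H$. Since $U'$ is defined over $\Omega$, the point $\sigma(b)$ lies in $U'$, and thus $H\subset\Gamma$. Since $\sigma$ acts trivially on the residue field, $f$ and $\sigma(f)$ have the same reduction in $\bar F$. This reduction is therefore fixed by $H$, and $d$ divides $[\Gamma:H]$. By \eqref{kummer} the element $\xi(b)^{|H|}$ is Galois invariant, i.e.\ it lies in $L'$, and its $[\Gamma:H]$-th power has absolute value $|w_P|$. This proves \eqref{claim}.

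Now let $Z$ be a $1$-cycle on $A\times X$ with $e(Z)=\nu\in\ZZ$. The point $z\in A(L)$ is not defined over $\Omega$, so it lies over the generic point of $A$. The fibre of $Z$ at $z$ is a $0$-cycle $\sum c_iP_i$ on $X_L$, and the sum of its image in $A(L)$ is $\nu$ times the point $z$ plus a point of $A(\Omega)$. Let $L_i$ be the residue field of $P_i$. In multiplicative notation the relation reads
$$\prod N_{L_i/L}(w_{P_i})^{c_i}=a\,z^{\nu},\qquad a\in\Omega^* .$$
Choose $y_i\in L_i^*$ as in \eqref{claim}. Then
$$|a|\,\rho^{\nu}=\Bigl|\prod N_{L_i/L}(y_i)^{c_i}\Bigr|^d,$$
and \eqref{values} shows that $d$ divides $\nu$.
\end{proof}

Isogenies are always of Kummer type. Indeed, let $B=\Omega^*/q_0^{\ZZ}$ be a Tate curve and $G\subset B$ a finite subgroup. Its preimage in $\Omega^*$ has the form $\mu_N\times q_1^{\ZZ}$ with $|q_1|<1$. The map $\xi\mapsto w=\xi^N$ identifies $B/G$ with the Tate curve of parameter $q_1^N$, and we can take $U'=\{|q_1|<|\xi|<1\}$. Thus
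\begin{equation}\label{toric}
\Gamma=G\cap\mu_\infty ,
\end{equation}
where $\mu_\infty\subset B$ is the image of the roots of unity.

We return to the complex numbers. If $B$ is elliptic we write
$$A=\CC/\Lambda,\qquad B=\CC/\Lambda',\qquad G=\Lambda/\Lambda' .$$

\begin{cor}\label{trans}
Let $k_0\subset\CC$ be an algebraically closed subfield over which $j(B)$ is transcendental, and let $F$ be a smooth projective curve with $G$-action over $k_0$, not necessarily connected. Let $\Gamma\subset G$ be generated by the class of a primitive vector $\gamma\in\Lambda$. If every subgroup of $\Gamma$ which has a fixed point on $F$ has index divisible by $d$, then $d$ divides $u((B\times F)/G)$.
\end{cor}

\begin{proof}
Everything is defined over the algebraic closure $k$ of $k_0(j)$, where $j=j(B)$. Let $\gamma'$ generate $\QQ\gamma\cap\Lambda'$. The point $\gamma'/n$ generates a cyclic subgroup $M\subset B$ of order $n$, and $G\cap M=\Gamma$.

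Embed $k$ over $k_0(j)$ into the completion $\Omega$ of an algebraic closure of $k_0((1/j))$. Then $B$ becomes a Tate curve. The modular curve $X_0(n)$ is irreducible, i.e.\ $\mathrm{Gal}(k/k_0(j))$ permutes the cyclic subgroups of order $n$ of $B$ transitively. Hence we can choose the embedding so that $M=\mu_n$. By \eqref{toric} the cover $B\to A$ is then of Kummer type with group $\Gamma$. We apply Proposition \ref{slope} to the constant model of $F$.
\end{proof}

\section{The obstruction for $F$ elliptic}

In this case it is enough to degenerate $B$. We keep $F$ fixed, so it does not matter whether $F$ has moduli.

\begin{theorem}\label{thmF}
(Elliptic fibres) Let $S=(B\times F)/G$ be very general in its family, with $F$ elliptic. Then $u(S)$ and $\ind(S)$ are both equal to the exponent of $T$.
\end{theorem}

\begin{proof}
By Proposition \ref{upper} it suffices to show that the exponent of $T$ divides $u(S)$.

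Let $\Delta\subset A$ be the branch locus of $B\to A$. Every element of $G\setminus T$ has a fixed point on $F$. Since the action on $B\times F$ is free, the local monodromies around $\Delta$ lie in $T$. Hence $B/T\to A$ is a cyclic \'etale cover, of degree $r\ge2$, say. Its monodromy vanishes on some primitive class in $H_1(A,\ZZ)$. Choose a homeomorphism $A\cong S^1\times S^1$ such that the first factor represents this class and the points of $\Delta$ have distinct second coordinates. We consider the circles $S^1\times\{y\}$ which avoid $\Delta$.

The monodromy of $B\to A$ along each of these circles lies in $T$. Let $T'\subset T$ be the normal subgroup of $G$ generated by these monodromies. We claim that $T'=T$. Every point of $\Delta$ is the only branch point in an annulus bounded by two of the circles, so $T'$ contains the local monodromies. Thus $B/T'\to A$ is \'etale with trivial monodromy along the first factor, and $G/T'$ is cyclic. Let $h\in G$ lift a generator. It also generates $G/T$, so it has a fixed point on $F$ and has order exactly $r$. Therefore $|G/T'|\le r$, which proves the claim. Since $T$ is abelian, its exponent is the least common multiple of the orders of the monodromies along the circles.

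Fix one of the circles, and let $N$ be the order of its monodromy. We mark $\Delta$ and an origin off the circle, and take the admissible $G$-cover over $\CC[[t]]$ which contracts the circle. Let $B'\to A'$ be its generic fibre, considered over the completion $\Omega$ of an algebraic closure of $\CC((t))$. The curve $A'$ reduces to an irreducible nodal curve. So it is a Tate curve, and $U$ is the set of points which reduce to the node.

Let $U'\subset B'$ be the set of points which reduce to a chosen node upstairs, and let $\xi,\eta$ be as in \eqref{node}. Then $\xi^N$ and $\eta^N$ are coordinates at the node downstairs, and hence on the annulus $U$. After exchanging them if necessary we have $|\xi|^N=|w|$. Thus $B'\to A'$ is of Kummer type with a group $\Gamma\subset T$ of order $N$. As $\Gamma$ acts freely on $F$, Proposition \ref{slope} shows that $N$ divides $u((B'\times F)/G)$. By \eqref{general} it divides $u(S)$.
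\end{proof}

\section{The obstruction for $B$ elliptic}

Now $\alpha$ is a fibre bundle with fibre $F$. If $F$ has large genus, every element of $G$ may have a fixed point on $F$, and then Corollary \ref{trans} says nothing. We shall therefore first break $F$ into covers of $\PP^1$ with three branch points, and apply the corollary to each piece separately.

Choose a basis $e_1,e_2$ of $\Lambda$ with $\Lambda'=\ZZ me_1+\ZZ ne_2$. We call a vector of $\Lambda$ \emph{even} if it lies in $2\Lambda$, and \emph{odd} otherwise. For $x,y,z\in\Lambda$ with $x+y+z=0$, let $F_{x,y,z}$ be the smooth $G$-cover of $\PP^1$ which is unramified outside $0,1,\infty$ and has the classes of $x,y,z$ as its local monodromies. It may be disconnected, and it is defined over $\bar\QQ$. Put
$$S_{x,y,z}=(B\times F_{x,y,z})/G .$$

\begin{lemma}\label{three}
Assume that $j(B)$ is transcendental. Let $p$ be a prime dividing $m$, and let $p^a$ be the largest power of $p$ dividing $m$. Then $p^a$ divides $u(S_{x,y,z})$ in each of the following cases:
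\begin{enumerate}
\item[\rm(i)] $p\ne2$;
\item[\rm(ii)] $p=2$ and exactly two of $x,y,z$ are odd;
\item[\rm(iii)] $p=2$, all three vectors are odd and $n/m$ is even.
\end{enumerate}
If $p=2$, all three vectors are odd and $n/m$ is odd, then $2^{a-1}$ divides $u(S_{x,y,z})$.
\end{lemma}

\begin{proof}
Write $x,y,z$ as multiples of primitive vectors $x_0,y_0,z_0$. Let $\gamma\in\Lambda$ be primitive and let $\Gamma\subset G$ be the subgroup it generates. The subgroup of index $i$ in $\Gamma$ is generated by $i\gamma$. If it has a fixed point on $F_{x,y,z}$, then $i\gamma\in\ZZ v+\Lambda'$ for some $v\in\{x_0,y_0,z_0\}$, and hence
\begin{equation}\label{det}
i\det(\gamma,v)\in m\det(e_1,v)\,\ZZ+n\det(e_2,v)\,\ZZ\subset m\ZZ .
\end{equation}

There are $p+1$ lines in $\Lambda/p\Lambda$. In case (i) this number is at least $4$. In case (ii) the two odd vectors are congruent modulo $2$, so $x_0,y_0,z_0$ span at most two of the three lines. In both cases we can choose $\gamma$ such that all three numbers $\det(\gamma,v)$ are prime to $p$. Then \eqref{det} gives $p^a\mid i$, and Corollary \ref{trans} applies with $k_0=\bar\QQ$.

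Finally let $p=2$ and let all three vectors be odd. They represent the three non-zero classes of $\Lambda/2\Lambda$, so we may assume that $x_0\equiv e_1$ modulo $2$. Complete $x_0$ to a basis $x_0,x'$ and take $\gamma=x_0+2x'$. For $v=y_0$ and $v=z_0$ the number $\det(\gamma,v)$ is odd, and $2^a\mid i$ as before. For $v=x_0$ it is $\pm2$, and we get $2^{a-1}\mid i$. If $n/m$ is even, the middle group in \eqref{det} is contained in $2m\ZZ$ for $v=x_0$, and we even get $2^a\mid i$. Again we conclude by Corollary \ref{trans}.
\end{proof}

\begin{theorem}\label{thmB}
(Fibre bundles) Let $S=(B\times F)/G$ be very general in its family, with $B$ elliptic. Then
$$u(S)=\ind(S)=\gcd(m,\,g(F)-1).$$
\end{theorem}

\begin{proof}
By Proposition \ref{upper} it suffices to show that $\gcd(m,g(F)-1)$ divides $u(S)$. The number $j(B)$ is transcendental, and in particular $\End(A)=\ZZ$.

The cover $F\to\PP^1$ has $r\ge3$ branch points. Its local monodromies generate $G$ and have sum $0$. We lift them to vectors $\lambda_1,\dots,\lambda_r\in\Lambda$ with sum $0$. If $m$ is even, then $G/2G=\Lambda/2\Lambda$, so some of these vectors are odd. In this case we order them as follows. We begin with one odd vector and continue with all the even ones. Then come the remaining vectors congruent to $\lambda_1$ modulo $2$, then those in the second non-zero class, and finally those in the third. If $m$ is odd the order is irrelevant. Put $s_i=\lambda_1+\dots+\lambda_i$.

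We let the $r$-pointed line degenerate to a chain of $r-2$ lines, with the marked points in the given order. The special fibre of the corresponding admissible cover $\mathcal F$ is the union of the curves $F_{s_{i-1},\lambda_i,-s_i}$ for $2\le i\le r-1$. We apply Lemma \ref{spec} to $(B\times\mathcal F)/G$. Together with \eqref{sum} and \eqref{general} this gives
\begin{equation}\label{gcd}
\gcd_{2\le i\le r-1}u(S_{s_{i-1},\lambda_i,-s_i})\ \Big|\ u(S).
\end{equation}
By Lemma \ref{three}\,(i) the odd part of $m$ divides $u(S)$. This finishes the proof if $m$ is odd.

Now let $2^a$ be the largest power of $2$ dividing $m$, with $a\ge1$. Each triple in \eqref{gcd} contains an odd vector, for if $\lambda_i$ is even then $s_{i-1}\equiv\lambda_1$ modulo $2$. So it contains two or three odd vectors, and Lemma \ref{three} applies. We find that $2^{a-1}\mid u(S)$, and that $2^a\mid u(S)$ if $n/m$ is even. It remains to treat the case where $n/m$ is odd. Since $\sum\lambda_i=0$, the numbers of vectors $\lambda_i$ in the three non-zero classes of $\Lambda/2\Lambda$ have the same parity.

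Suppose that these three numbers are even. By our choice of order, if $\lambda_i$ is odd then $s_{i-1}$ is congruent to $0$ or to $\lambda_i$. Hence every triple has exactly two odd vectors, and $2^a\mid u(S)$ by Lemma \ref{three}\,(ii).

Suppose that they are odd. Let $n_i$ be the order of $\lambda_i$ in $G$. The Hurwitz formula says
$$2g(F)-2=(r-2)|G|-\sum_{i=1}^r|G|/n_i .$$
The $2$-primary part of $G$ is $(\ZZ/2^a)^2$. So $|G|/n_i$ has $2$-adic valuation exactly $a$ if $\lambda_i$ is odd, and all other terms on the right are divisible by $2^{a+1}$. The number of odd $\lambda_i$ is odd. Therefore $g(F)-1$ has valuation $a-1$, and the divisibility $2^{a-1}\mid u(S)$ is all that is required.
\end{proof}

\begin{cor}\label{class}
Let $S=(B\times F)/G$ be very general in its family. The following are equivalent:
\begin{enumerate}
\item[\rm(i)] $S$ has a universal $0$-cycle;
\item[\rm(ii)] the Albanese fibration of $S$ has index $1$;
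\item[\rm(iii)] $B$ is elliptic, and either $G$ is cyclic, or $m=2$ and $g(F)$ is even.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorems \ref{thmF} and \ref{thmB}, (i) and (ii) are equivalent. If $F$ is elliptic and $T$ is trivial, then $B\to A$ is \'etale, so (ii) always implies that $B$ is elliptic. In that case $m$ divides $2g(F)-2$ by the Hurwitz formula. Hence $\gcd(m,g(F)-1)=1$ precisely in the two cases of (iii).
\end{proof}

\section{Special surfaces}

For bielliptic surfaces the words ``very general'' can be replaced by explicit conditions. We number the types as in \cite{Se} and \cite{Al}. For types 1, 3, 5 and 7 the group $T$ is trivial and $u(S)=1$. For types 2, 4 and 6 the group $G$ is $(\ZZ/2)^2$, $\ZZ/2\times\ZZ/4$ and $(\ZZ/3)^2$, and $T$ is cyclic of order $m=2$, $2$ and $3$ respectively. For type 2 we denote by $P_1,P_2$ the two elements of $G=B[2]$ which are not in $T$. Part (ii) below follows Alexandrou's argument, and replaces his hypothesis on the endomorphism ring by an exact criterion.

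\begin{proposition}\label{biell}
Let $S=(B\times F)/G$ be a bielliptic surface.
\begin{enumerate}
\item[\rm(i)] If $j(B)$ is transcendental over $\QQ(j(F))$, then $u(S)=|T|$. In particular, a surface of type 4 or 6 which has a universal $0$-cycle can be defined over $\bar\QQ$.
\item[\rm(ii)] Let $S$ be of type 2 with $j(F)$ transcendental over $\QQ(j(B))$. Then $S$ has a universal $0$-cycle if and only if some $\varphi\in\End(B)$ satisfies $\varphi(P_1)=P_1$ and $\varphi(P_2)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Here $G$ is abelian and $\Delta$ is empty. The proof of Theorem \ref{thmF} therefore shows that $T$ is generated by the class of a primitive vector of $\Lambda$. Since $T$ acts freely on $F$, the claim follows from Corollary \ref{trans} and Proposition \ref{upper}. For types 4 and 6 we have $j(F)=1728$ and $j(F)=0$, which gives the last statement.

(ii) Let $\mathfrak a_i\subset\End(A)$ consist of the endomorphisms which factor through the isogeny $B/\langle P_i\rangle\to A$. Since $B/\langle P_i\rangle$ is a multisection of $S$, we have $\mathfrak a_1+\mathfrak a_2\subset I(S)$.

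The cover $F\to\PP^1$ has local monodromies $P_1,P_1,P_2,P_2$, and the cross-ratio of its branch points is transcendental over $\QQ(j(B))$. When the first two points come together, $F$ becomes a cycle of four rational curves. The surface $S$ then specializes to the union of two ruled surfaces over $B/\langle P_1\rangle$ and $B/\langle P_2\rangle$. This is the degeneration constructed in \cite[proof of Theorem 4.2]{CH}. By Lemma \ref{spec} and \eqref{sum} we get $I(S)=\mathfrak a_1+\mathfrak a_2$.

As $\Lambda'=2\Lambda$, we have $\End(A)=\End(B)$, and $\mathfrak a_i$ consists of the endomorphisms which map $G$ into $\langle P_i\rangle$. So $1\in I(S)$ if and only if the projection of $G$ onto $\langle P_1\rangle$ along $\langle P_2\rangle$ is induced by an endomorphism.
\end{proof}

\begin{remark}
Some generality assumption is necessary for each of the types 2, 4 and 6 (compare \cite{V2}, \cite{Al}). There are always two points of $F$ whose stabilizers are different subgroups of index $m$. They correspond to sublattices $\Lambda_1\neq\Lambda_2$ of index $m$ in $\Lambda$, and $I(S)$ contains all endomorphisms mapping $\Lambda$ into one of these. Let $A$ have complex multiplication by an order in which $(m)=\mathfrak p_1\mathfrak p_2$ splits. Since $\mathrm{SL}_2(\ZZ)$ is doubly transitive on the lines of $\Lambda/m\Lambda$, we can choose $S$ with $\Lambda_i=\mathfrak p_i\Lambda$. Then $u(S)=1$, although $\ind(S)=m$.
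\end{remark}

Proposition \ref{slope} does not require the residue characteristic to be $0$. It therefore also applies to surfaces with algebraic moduli.

\begin{proposition}\label{number}
There are bielliptic surfaces of types 2, 4 and 6 over $\bar\QQ$ with $u(S)=2$, $2$ and $3$ respectively. For every $d\ge2$ there is a surface over $\bar\QQ$ with $p_g=0$, $q=1$ and $u(S)=d$.
\end{proposition}

\begin{proof}
Let $\ell$ be a prime, fix an embedding of $\bar\QQ$ into $\Omega=\CC_\ell$, and let $B$ be an elliptic curve over $\bar\QQ$ with $|j(B)|>1$.

For the first statement take $\ell\ge5$ and a curve $F$ over $\bar\QQ$ with good reduction which carries the required action of $G$. Embed $G$ in $B$ so that $T$ becomes $\mu_m$. By \eqref{toric} we have $T\subset\Gamma$. Since $\ell\nmid m$, the group $T$ acts freely on $\bar F$. Hence a subgroup of $\Gamma$ with a fixed point meets $T$ trivially, and its index is divisible by $m$. Propositions \ref{slope} and \ref{upper} give $u(S)=m$.

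For the second statement take $\ell\nmid2d$. Let $F$ be the Fermat curve of degree $2d$ with the action of $G=\mu_{2d}^3/\mu_{2d}$. It has good reduction, and the non-trivial stabilizers on $\bar F$ are the three coordinate subgroups. The cyclic group $\Gamma=\{(\zeta,\zeta^{-1},1)\}$ of order $2d$ meets each of them in a group of order at most $2$. Identify $G$ with $B[2d]$ so that $\Gamma$ becomes $\mu_{2d}\subset B$. Since $F/G\cong\PP^1$, the surface $S=(B\times F)/G$ has $p_g=0$ and $q=1$. By Proposition \ref{slope} we have $d\mid u(S)$. On the other hand $g(F)-1=d(2d-3)$, so $u(S)\mid d$ by Proposition \ref{upper}.
\end{proof}

\begin{remark}
Here is an example of type 2 over $\QQ$. Let $B$ be the curve $y^2=x(x-1)(x-5)$ and $F$ the curve $y^2=x^3-x$. Let $(1,0)\in B[2]$ act on $F$ as translation by $(0,0)$, and let $(0,0)\in B[2]$ act as $-1$. Modulo $5$ the curve $F$ is smooth, $B$ is nodal, and $(1,0)$ reduces to a smooth point of $B$. Thus $T=\mu_2$, and the complex surface $S$ has no universal $0$-cycle.
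\end{remark}

We conclude with the consequence for the integral Hodge conjecture, which for type 2 is drawn in \cite{Al}. We work in homology modulo torsion. Then $\alpha_*:H_1(S)\to H_1(A)$ is an isomorphism. Hence the K\"unneth component of the diagonal of $A$ in $H_1(A)\otimes H_1(A)$ lifts to a unique integral Hodge class
$$\delta\in H_1(A)\otimes H_1(S)\subset H_2(A\times S).$$

\begin{cor}\label{hodge}
The class $\nu\delta$ is algebraic modulo torsion if and only if $u(S)$ divides $\nu$. In particular there are threefolds over $\bar\QQ$ with torsion canonical bundle and torsion free cohomology which carry an integral Hodge class of order $2$, resp.\ $3$, modulo algebraic classes.
\end{cor}

\begin{proof}
A $1$-cycle $Z$ satisfies $e(Z)=\nu$ if and only if its component in $H_1(A)\otimes H_1(S)$ is $\nu\delta$. Its other two K\"unneth components are algebraic because $p_g=0$. This proves the first statement. For the second, take $A\times S$ with $S$ of type 4 or 6 as in Proposition \ref{number}. These two types have torsion free cohomology \cite{Se}.
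\end{proof}

\end{document}
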